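\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tM}{\widetilde{M}}

\title{The Blow-up Formula via Laurent Series}
\author{Claude}
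\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Stelzig's theorem describing the double complex of smooth forms on a blow-up up to $E_1$-isomorphism. The only computation is an explicit contraction of a \v{C}ech complex, obtained by sorting the terms of a Laurent series. The same contraction yields the projective bundle formula. Compactness is not needed.
\end{abstract}

\section{Introduction}
Let $\pi:\tX\to X$ be the blow-up of a complex manifold along a submanifold $Z$ of codimension $r$, with exceptional divisor $E$. Since $\pi$ changes nothing outside $Z$, the cohomology gained in passing from $X$ to $\tX$ should be the cohomology gained in passing from $Z$ to $E$. The main theorem of \cite{St} makes this precise for the double complexes $\cA$ of smooth forms and $\cD$ of currents: for compact $X$, pushforward and restriction define a map
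\[
\cA_{\tX}\longrightarrow\cD_X\oplus\cA_E/\cA_Z
\]
that is bijective on Dolbeault cohomology. Together with the projective bundle formula, this gives
\[
H(\tX)\cong H(X)\oplus H(Z)[1]\oplus\dots\oplus H(Z)[r-1]
\]
for Dolbeault, de Rham, Bott-Chern and Aeppli cohomology at once.

In this article, we derive that theorem (Theorem \ref{thm:main} below) from the Dolbeault lemma, partitions of unity and Laurent expansion. The idea is as follows. If $z_1,\dots,z_r$ are local equations for $Z$, the forms on $\tX$ that restrict to zero on $E$ and are holomorphic on a standard chart are built from monomials $z^a\,dz_J$ with
\[
a_1+\dots+a_r+|J|>0.
\]
As $|J|\leq r$, some exponent $a_k$ is non-negative. Sorting the monomials by the first such $k$ gives a holomorphic substitute for a partition of unity, and so the higher cohomology of these forms vanishes. The complete proof consists of Lemmas \ref{lem:sort} and \ref{lem:charts} and the three steps in Section \ref{sec:blowups}. Section \ref{sec:bundles} is not used in it and serves only to make the summand $\cA_E/\cA_Z$ explicit.

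Several proofs of the Dolbeault blow-up formula are available. The one in \cite{St} compares the Leray spectral sequences of $\tX\to X$ and $E\to Z$. It needs the projective bundle formula, obtained through Borel's spectral sequence, and the description of the sheaves $R^s\pi_*\Omega^p_{\tX}$ due to Gros \cite{Gros} and Guill\'en and Navarro Aznar \cite[Prop.~3.3]{GN}. That description is proved by a descending induction over twists by $\Oh(-E)$, using Bott's vanishing theorem and relative Serre vanishing, which in the analytic category is a theorem of Grauert and Remmert. The most direct earlier route known to us uses forms that restrict to zero on the centre. It is due to Rao, Yang and Yang \cite{RYY,RYY2} and Meng \cite{Meng}, who also removed the compactness assumption; see \cite{RYYY} for an algebraic version. We take the use of these relative forms from them. However, their blow-up invariance is deduced in \cite{Meng,RYY2} from the same description of the higher direct images. Angella, Suwa, Tardini and Tomassini \cite{ASTT} use a Thom morphism instead, under additional hypotheses on the centre, and Liu and Rao \cite{LR} have recently lifted the results of \cite{St} to the sheaf level. The proof below needs no information on higher direct images, neither of the two vanishing theorems, no spectral sequence and no projective bundle formula.

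The technique has classical sources. Splitting a \v{C}ech complex according to the signs of exponents is the usual way to compute the cohomology of line bundles on $\Pro^{r-1}$ and of $\Oh$ on $\C^r\setminus\{0\}$, cf.\ \cite{FAC,Fr}. In algebraic geometry, forms on toric varieties are decomposed into characters in \cite{Dan}, and toric blow-up squares are treated in this setting in \cite[\S 3]{CHWW}. Reducing to a blow-up of affine space is also familiar there, see \cite{Stacks} and, for logarithmic forms, \cite[\S 6]{KM}. What we add is that, for relative forms, the inequality above gives a contraction acting directly on convergent series, and that a support argument then carries the result to every complex manifold.

\section{Preliminaries}
Manifolds are second countable and submanifolds are closed. For a complex manifold $X$, we write $\cA_X$ for the double complex of smooth $\C$-valued forms, $\cD_X$ for that of currents and $\Omega(X)$ for the space of holomorphic forms of all degrees. For compact $X$, $\cD_X$ is the complex called $\mathcal{D}^{top}\cA_X$ in \cite{St}. Forms are regarded as currents by means of
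\[
\Phi:\cA_X\longrightarrow\cD_X,\qquad \Phi(\alpha)(\varphi)=\int_X\alpha\wedge\varphi .
\]
If $\pi:\tX\to X$ is a blow-up, the \textbf{pushforward} $\pi_*:\cA_{\tX}\to\cD_X$ is given by $(\pi_*\alpha)(\varphi)=\int_{\tX}\alpha\wedge\pi^*\varphi$. Shifts are defined by $A[k]^{p,q}=A^{p-k,q-k}$.

\begin{definition}
A map of double complexes is an \textbf{$E_1$-isomorphism} if it is bijective on all the groups $H^{p,q}_{\delbar}$. A double complex is \textbf{acyclic} if all these groups vanish.
\end{definition}

For a submanifold $Z\subseteq X$, the pullback $\cA_X\to\cA_Z$ is onto, as one sees by extending forms in charts and using a partition of unity. Its kernel $\cA_{X,Z}$ is the complex of \textbf{relative forms}.

We will use four textbook facts. By a fine sheaf we mean a sheaf of modules over the smooth functions; maps between fine sheaves need only be $\C$-linear.
\begin{itemize}
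\item[(A)] \emph{Dolbeault lemma} (\cite[Ch.~0]{GH}, or \cite[Cor.~4.2.6]{Ho}). If $W$ is a product of discs and copies of $\C$ and $\C^*$, then $H^{p,q}_{\delbar}(\cA_W)=0$ for $q>0$. The same vanishing follows for $\cA_{\C^s\times W,\,0\times W}$, which is a direct summand of $\cA_{\C^s\times W}$ by means of the projection to $W$.
\item[(B)] \emph{Dolbeault's theorem for currents} \cite[Ch.~3, \S 1]{GH}. The map $\Phi$ is an $E_1$-isomorphism on every complex manifold.
\item[(C)] A bounded exact sequence of fine sheaves remains exact on sections over any open set \cite[Ch.~II, \S 3]{We}.
\item[(D)] \emph{Acyclic covers} (the argument of \cite[\S 8]{BT}). Let $\cF^0\to\cF^1\to\cdots$ be a complex of fine sheaves on a manifold $Y=U_1\cup\dots\cup U_r$, with $U_i$ open, and put $U_I=\bigcap_{i\in I}U_i$. Suppose that $\cF^\bullet(U_I)$ has cohomology only in degree $0$ for all $I\neq\emptyset$. Then the cohomology of $\cF^\bullet(Y)$ is that of the alternating \v{C}ech complex of the groups $H^0(\cF^\bullet(U_I))$. The identification is natural in $\cF^\bullet$ and is given by restriction in degree $0$.
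\end{itemize}

\section{Laurent series}\label{sec:laurent}
Fix $r\geq1$ and a polydisc $D$ (possibly a point) with coordinates $w$. A holomorphic form on $T:=(\C^*)^r\times D$ has a unique expansion
\[
\sum_{a\in\Z^r}\ \sum_{J\subseteq\{1,\dots,r\}}z^a\,dz_J\wedge\eta_{a,J},\qquad \eta_{a,J}\in\Omega(D).
\]
It converges normally on compact sets, so every subseries is again a holomorphic form on $T$. The non-zero summands will be called its terms. The \textbf{weight} of a term is $|a|+|J|$, where $|a|:=a_1+\dots+a_r$. We call a term \textbf{polar} if all of $a_1,\dots,a_r$ are negative. Then
\[\tag{$\ast$}
\text{a polar term has weight at most }|J|-r\leq 0.
\]

For $I\subseteq\{1,\dots,r\}$, let $L_I$ be the space of forms all of whose terms satisfy $a_k\geq0$ for every $k\notin I$. Let $L_I^+$ and $L_I^0$ be the subspaces in which all terms have positive weight and weight zero, respectively. (Weight zero is needed only for projective bundles.) These spaces increase with $I$, so for $\epsilon\in\{+,0\}$ there is an augmented alternating \v{C}ech complex
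\[
C^\epsilon:\qquad 0\longrightarrow L^\epsilon_\emptyset\overset{\delta}{\longrightarrow}\bigoplus_{|I|=1}L^\epsilon_I\overset{\delta}{\longrightarrow}\bigoplus_{|I|=2}L^\epsilon_I\overset{\delta}{\longrightarrow}\cdots,
\]
with $L_\emptyset^\epsilon$ in degree $-1$. All constructions in this section preserve the degree of forms, which we omit from the notation.

\begin{lem}\label{lem:sort}
A cocycle in $C^\epsilon$ without polar terms is a coboundary. In particular, $C^+$ is exact.
\end{lem}
\begin{proof}
The first map $\delta$ is injective, so let $c$ be such a cocycle of degree $q\geq0$. Let $\rho_k$ be the operator that keeps the terms with $a_1,\dots,a_{k-1}<0\leq a_k$ and discards all others. Then
\[
\rho_k(L^\epsilon_{I\cup\{k\}})\subseteq L^\epsilon_I,\qquad\text{and}\qquad \rho_1+\dots+\rho_r=\operatorname{id}\ \text{ on forms without polar terms}.
\]
By the first property, $b_{i_1\dots i_q}:=\sum_k\rho_k(c_{ki_1\dots i_q})$ is a cochain of $C^\epsilon$. Apply $\rho_k$ to the cocycle relation
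\[
c_{i_0\dots i_q}=\sum_{s=0}^q(-1)^s\,c_{ki_0\dots\widehat{i_s}\dots i_q}
\]
and sum over $k$. By the second property, the result is $c=\delta b$. Finally, $C^+$ contains no polar terms by $(\ast)$.
\end{proof}

To interpret these spaces, put
\[
M:=\C^r\times D,\qquad N:=0\times D,\qquad P:=\Pro^{r-1}\times D.
\]
The blow-up of $M$ along $N$ is $\tM=\{(z,\ell,w)\in\C^r\times P\mid z\in\ell\}$, with exceptional divisor $P$. It is covered by the charts $U_i=\{\ell_i\neq0\}$, with coordinates
\[
t=z_i,\qquad u_k=\ell_k/\ell_i\quad(k\neq i),\qquad w,
\]
in which $z_k=tu_k$ and $P=\{t=0\}$. Set $P_I:=P\cap U_I$. For $i\in I$, these coordinates identify $U_I$ with $\C\times P_I$, and $P_I$ is given by $u_k\neq0$ for $k\in I\setminus\{i\}$. Thus $P_I$ is a product as in (A). Each $U_I$ contains $T$ as a dense open subset. We view forms on $U_I$ as forms on $T$ by restriction, and forms on $P_I$ as forms on $U_I$ by pullback.

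\begin{lem}\label{lem:charts}
For $i\in I$ and $t=z_i$, one has
\[
L_I^+=t\,\Omega(U_I)+dt\wedge\Omega(U_I)\qquad\text{and}\qquad L_I^0=\Omega(P_I)\oplus\frac{dt}{t}\wedge\Omega(P_I).
\]
In particular, $L_I^+$ is the space of holomorphic forms in $\cA_{U_I,P_I}$.
\end{lem}
\begin{proof}
The two right-hand sides consist of the combinations of wedge products of $dt/t$, the $du_k$ and the $dw_l$, with coefficients in $t\,\Oh(U_I)$ and in $\Oh(P_I)$, respectively. Since
\[
\frac{dz_i}{t}=\frac{dt}{t},\qquad \frac{dz_k}{t}=du_k+u_k\frac{dt}{t}\quad(k\neq i),
\]
the same description holds with the basis $t^{-|J|}dz_J\wedge dw_K$. In this basis,
\[
z^a\,dz_J=\Big(t^{|a|+|J|}\prod_{k\neq i}u_k^{a_k}\Big)\,t^{-|J|}dz_J .
\]
For fixed $J$, distinct $a$ give distinct monomials in $(t,u)$. So in the Laurent series of the coefficients, the exponent of $t$ is the weight and the exponent of $u_k$ is $a_k$. Now a holomorphic function on $T$ lies in $t\,\Oh(U_I)$, resp.\ $\Oh(P_I)$, exactly when its Laurent series has no negative powers of the $u_k$ with $k\notin I$ and all exponents of $t$ are positive, resp.\ zero.
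\end{proof}

\section{Projective bundles}\label{sec:bundles}
The following formula is known, see \cite{RYY,St,Meng}. We recover it from the weight zero part of the two lemmas, by a smooth version of the classical Euler sequence argument. A reader interested only in Theorem \ref{thm:main} may skip this section.

Let $V$ be a holomorphic vector bundle of rank $r\geq 1$ on a complex manifold $Z$, with a hermitian norm, and let $\varpi:\Pro(V)\to Z$ be its bundle of lines. The form $\sqrt{-1}\,\del\delbar\log\|z\|^2$ on the complement of the zero section descends to a real closed $(1,1)$-form $\theta$ on $\Pro(V)$.

\begin{prop}\label{prop:bundle}
The following map is an $E_1$-isomorphism:
\[
\Psi:\bigoplus_{k=0}^{r-1}\cA_Z[k]\longrightarrow\cA_{\Pro(V)},\qquad(\alpha_k)_k\longmapsto\sum_k\varpi^*\alpha_k\wedge\theta^k .
\]
\end{prop}
\begin{proof}
For each $p$, the mapping cone of $\Psi$ with respect to $\delbar$ is the complex of global sections of a bounded complex of fine sheaves on $Z$. By (C), we may therefore assume $Z=D$, $V=M$ and $\Pro(V)=P$, with an arbitrary hermitian norm.

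Pull forms on $P$ back to $M\setminus N$ and put $\gamma:=\del\log\|z\|^2$. As $\delbar\gamma=\sqrt{-1}\,\theta$, the spaces $\cB(W):=\cA_W\oplus\gamma\wedge\cA_W$, for $W\subseteq P$ open, form a $\delbar$-complex of fine sheaves. With $B:=\cB(P)$, the inclusion $\cA_P\subseteq B$ gives exact sequences
\[
H^{p,q-1}_{\delbar}(\cA_P)\xrightarrow{e_{q-1}}H^{p,q-1}_{\delbar}(B)\to H^{p-1,q-1}_{\delbar}(\cA_P)\xrightarrow{\theta\wedge}H^{p,q}_{\delbar}(\cA_P)\xrightarrow{e_q}H^{p,q}_{\delbar}(B).
\]
For $i\in I$ and $t=z_i$, the difference $\gamma-dt/t=\del\log(\|z\|^2/|t|^2)$ is a form on $P_I$. Hence $\cB(P_I)=\cA_{P_I}\oplus\frac{dt}{t}\wedge\cA_{P_I}$, a direct sum of complexes. By (A), (D) and Lemma \ref{lem:charts}, $e_q$ is thus the map on \v{C}ech cohomology induced by the inclusions $\Omega(P_I)\subseteq L^0_I$. Lemma \ref{lem:sort} now applies in two ways.
\begin{itemize}
\item If $|I|<r$, then $L_I^0$ has no polar terms. So for $q\leq r-2$, the target of $e_q$ is zero if $q>0$ and comes from $L^0_\emptyset=\Omega(D)$ if $q=0$. In both cases, $e_q$ is onto.
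\item There are only $r-1$ differentials $du_k$, so the terms of a form in $\Omega(P_I)$ have $|J|<r$. Having weight zero, they are not polar by $(\ast)$. So $e_q=0$ for $q>0$, and $H^{p,0}_{\delbar}(\cA_P)=\Omega^p(D)$.
\end{itemize}
Therefore the map $\theta\wedge$ above is bijective for $1\leq q\leq r-1$, and multiplication by $\theta^q$ identifies $\Omega^{p-q}(D)$ with $H^{p,q}_{\delbar}(\cA_P)$ for $0\leq q\leq r-1$. For $q\geq r$ the latter group vanishes, as the cover has $r$ members. By (A) for $D$, this is the assertion.
\end{proof}

\section{Blow-ups}\label{sec:blowups}
\begin{thm}\label{thm:main}
Let $\pi:\tX\to X$ be the blow-up of a connected complex manifold, not necessarily compact, along a submanifold $Z\subsetneq X$. Write $j:E\to\tX$ for the inclusion of the exceptional divisor, $\pi_E:E\to Z$ for its projection and $\overline{j^*}$ for $j^*$ taken modulo $\pi_E^*\cA_Z$. Then
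\[
(\pi_*,\overline{j^*}):\cA_{\tX}\longrightarrow\cD_X\oplus\cA_E/\pi_E^*\cA_Z
\]
is an $E_1$-isomorphism.
\end{thm}

\begin{proof}
The maps $\pi^*$ and $\pi_E^*$ are injective on forms, because $\pi$ is biholomorphic over the dense set $X\setminus Z$ and $\pi_E$ is a surjective submersion. We first show that
\[
Q(X,Z):=\cA_{\tX,E}/\pi^*\cA_{X,Z}
\]
is acyclic.

\medskip
\emph{Step 1: The pair $(M,N)$ of Section \ref{sec:laurent}.} By (A), the complexes $\cA_{M,N}$ and $\cA_{U_I,P_I}$ have $\delbar$-cohomology only for $q=0$. For $\cA_{M,N}$, this cohomology consists of the holomorphic forms on $M$ having no term with $a=0$ and $J=\emptyset$, so it is $L^+_\emptyset$. For $\cA_{U_I,P_I}$, it is $L_I^+$ by Lemma \ref{lem:charts}. By (D), the $\delbar$-cohomology of $\cA_{\tM,P}$ is therefore the \v{C}ech cohomology of the $L_I^+$. By Lemma \ref{lem:sort}, it vanishes for $q>0$ and equals $\pi^*L^+_\emptyset$ for $q=0$. Thus $\pi^*:\cA_{M,N}\to\cA_{\tM,P}$ is an $E_1$-isomorphism, and $Q(M,N)$ is acyclic.

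\medskip
\emph{Step 2: An arbitrary pair.} Consider the injection of fine sheaves on $X$ given over an open set $U$ by
\[
\pi^*:\cA_{U,\,U\cap Z}\longrightarrow\cA_{\pi^{-1}U,\,\pi^{-1}U\cap E}.
\]
It is linear over the smooth functions on $X$, so its cokernel $\cQ$ is fine, and $\cQ(U)=Q(U,U\cap Z)$ by (C). Moreover, $\cQ$ vanishes on $X\setminus Z$. Hence a section over an open neighbourhood of $Z$ extends uniquely, by zero, to all of $X$. Applied to $(M,N)$, this shows that for every polydisc $\Delta\subseteq\C^r$ around $0$, the complex
\[
Q(\Delta\times D,\,0\times D)\cong Q(M,N)
\]
is acyclic. Now every point of $Z$ has arbitrarily small neighbourhoods $U$ with $(U,U\cap Z)\cong(\Delta\times D,0\times D)$, where $r\geq1$ is the codimension at that point. So the complexes of sheaves $(\cQ^{p,\bullet},\delbar)$ are exact, and $Q(X,Z)$ is acyclic by (C).

\medskip
\emph{Step 3: Conclusion.} Pullback maps the exact sequence $0\to\cA_{X,Z}\to\cA_X\to\cA_Z\to0$ injectively to the corresponding sequence for $(\tX,E)$. The cokernels form an exact sequence
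\[
0\longrightarrow Q(X,Z)\longrightarrow\cA_{\tX}/\pi^*\cA_X\overset{j^*}{\longrightarrow}\cA_E/\pi_E^*\cA_Z\longrightarrow0,
\]
in which $j^*$ is an $E_1$-isomorphism by Step 2. We have $\overline{j^*}\pi^*=0$, and also $\pi_*\pi^*=\Phi$ since $\pi$ is biholomorphic outside sets of measure zero. Hence the following diagram with exact rows commutes:
\[
\begin{tikzcd}[column sep=small]
0\ar[r]&\cA_X\ar[r,"\pi^*"]\ar[d,"\Phi"]&\cA_{\tX}\ar[r]\ar[d,"{(\pi_*,\overline{j^*})}"]&\cA_{\tX}/\pi^*\cA_X\ar[r]\ar[d,"j^*"]&0\\
0\ar[r]&\cD_X\ar[r]&\cD_X\oplus\cA_E/\pi_E^*\cA_Z\ar[r]&\cA_E/\pi_E^*\cA_Z\ar[r]&0.
\end{tikzcd}
\]
By (B) and the five lemma, the middle map is an $E_1$-isomorphism.
\end{proof}

\begin{cor}\label{cor:formula}
If $Z$ has pure codimension $r$, there are $E_1$-isomorphisms
\[
\cA_{\tX}\longrightarrow\cD_X\oplus\cA_E/\pi_E^*\cA_Z\longleftarrow\cA_X\oplus\bigoplus_{k=1}^{r-1}\cA_Z[k].
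\]
\end{cor}
\begin{proof}
Apply Proposition \ref{prop:bundle} to the normal bundle $V$ of $Z$, for which $\Pro(V)=E$. Since $\Psi$ maps the summand $k=0$ isomorphically onto $\pi_E^*\cA_Z$, it induces an $E_1$-isomorphism of the quotients. The right-hand arrow is the direct sum of $\Phi$ and this map.
\end{proof}

\begin{rem} (Other cohomologies)
Both maps in Corollary \ref{cor:formula} commute with conjugation, so they are also bijective on $\del$-cohomology. A map of bounded double complexes that is bijective on $\del$- and $\delbar$-cohomology is, for purely algebraic reasons, bijective on all later pages of the Fr\"olicher spectral sequence and on de Rham, Bott-Chern and Aeppli cohomology \cite{St2}. This gives the formulas mentioned in the introduction.
\end{rem}

We close by illustrating Lemma \ref{lem:sort} in the smallest non-trivial case.

\begin{ex}
Blow up the origin in $\C^2$. The two charts have coordinates $(t,u)=(z_1,z_2/z_1)$ and $(s,v)=(z_2,z_1/z_2)$. The form
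\[
c=z_1^2z_2^{-2}\,dz_1+z_1^{-1}z_2\,dz_2
\]
on their intersection has weight $1$ and extends to neither chart. Sorting its terms gives
\[
\rho_1c=v^2(v\,ds+s\,dv),\qquad\rho_2c=u(u\,dt+t\,du),
\]
which are holomorphic relative forms on $U_2$ and on $U_1$, respectively. In weight $0$, the polar term $dz_1\wedge dz_2/(z_1z_2)$ does not lie in $L_{\{1\}}+L_{\{2\}}$. So $C^0$ is not exact, and passing to relative forms raises the weight by just the amount required.
\end{ex}

\end{document}
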